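# Arbitrary population of momentum distribution in nearly optimal time by shaking a triangular optical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Shaking an optical lattice redistributes a condensate among its Bragg peaks. In this work, we determine which distributions can be produced in a triangular lattice of fixed depth, and how fast. For noninteracting atoms and at any depth, we prove that every distribution on the $D\sim N^2$ peaks within radius $N$ can be prepared in time $N^{1+o(1)}$, with an error that vanishes as $N$ grows. Reaching even one peak at this radius takes a time of order $N$, so the exponent is optimal. The preparation time thus grows essentially as the square root of the number of prescribed populations. The same time suffices for states with typical relative phases, and every state can be prepared in time $N^{3/2+o(1)}$. The method is constructive. It modulates only the phases of two beams, and one beam is not enough.

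## 1. Introduction

Driven optical lattices are a standard tool for engineering the motion of ultracold atoms [1]. Triangular and honeycomb geometries are of special interest, since shaking them has given access to frustrated magnetism [2] and to the Haldane model [3]. The drive can also prepare the atomic state. Guo et al. [4] ramped up a sinusoidal shaking of a triangular lattice and tuned the asymmetry of the first-order Bragg peaks through the initial phase of the signal. Their method gives a family of mirror-symmetric patterns, with p-orbital fractions of up to about ten percent.

More general patterns have been obtained by optimizing the driving signal, first in one dimension [5–7]. The work closest to ours is that of Dionis et al. [8], who optimized state transfers numerically in a phase-modulated triangular lattice and discussed the role of the number of controls. Such calculations treat one target at a time and give no guarantee for large patterns.

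Analytical methods leave this question open as well. Multi-tone Bragg driving gives a first-order description of the dynamics [9,10], but in a triangular lattice each tone drives a whole line of peaks [11]. General controllability theorems either give no sharp time [12] or allow arbitrarily strong potentials [13]. The constructive schemes for oscillator states [14,15] spend at least one pulse on each amplitude, which would mean of order $N^2$ pulses here. To our knowledge, the time needed to prepare an arbitrary pattern at fixed depth has not been determined.

In this work, we show that this time is $N^{1+o(1)}$. The idea is to sweep a line of populated peaks, which we call the reservoir, across momentum space. At each position, a multi-tone drive transfers population between the reservoir and a whole neighboring line. Most transfers have small angles, and their tones can be given random signs, so that many of them fit within the fixed lattice depth at once. An echo sequence keeps these tones from disturbing the rest of the pattern. We borrow the backward construction from Law and Eberly [14], the echo from concatenated dynamical decoupling [16], and the estimate for random signs from Salem and Zygmund [17]. All results are analytical.

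We set up the model in Sec. 2. Sec. 3 describes the driving scheme, states the result and constructs the elementary gates. The proof is completed in Sec. 4. Sec. 5 discusses the scope of the result, and Sec. 6 concludes.

## 2. Theoretical model for the arbitrary population

Three beams with wave vectors $\vec k_1,\vec k_2,\vec k_3$ at $120^\circ$ create the potential

$$V(\vec r,t)=-V_0\sum_{j=1}^3\cos\big[\vec b_j\cdot\vec r+\theta_j(t)\big],\qquad \theta_1+\theta_2+\theta_3=0, \tag{1}$$

where $\vec b_1=\vec k_1-\vec k_2$, $\vec b_2=\vec k_2-\vec k_3$ and $\vec b_3=\vec k_3-\vec k_1$. The phases $\theta_j$ are set by two of the beams, and they only translate the lattice. The depth $V_0$ is fixed. As in the linear models of Refs. [7,8], we neglect interactions and the external trap, and we do not restrict how fast the phases vary.

We take $\hbar=|\vec b_j|=1$ and measure energy in units of $3E_r$, where $E_r$ is the recoil energy. Quasi-momentum is conserved in the laboratory frame, and we take it to be zero. The atoms then occupy the Bragg peaks $G=m\vec b_1+n\vec b_2$, with integers $m$ and $n$. The Hamiltonian is

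$$H=|G|^2+V_\theta,\qquad V_\theta=-v\sum_{j=1}^3\big(e^{i\theta_j}S_j+\text{h.c.}\big),\qquad v=\frac{V_0}{6E_r}, \tag{2}$$

where $S_j|G\rangle=|G+\vec b_j\rangle$. The initial state $\psi_0$ is the ground state at $\theta=0$. A time-of-flight image measures the populations $|\langle G|\psi\rangle|^2$.

It is convenient to introduce the integers $l_j=2G\cdot\vec b_j$, namely

$$l_1=2m-n,\qquad l_2=2n-m,\qquad l_3=-m-n. \tag{3}$$

A hop by $\vec b_j$ raises $l_j$ by two and lowers the other two indices by one. It changes the kinetic energy by $l_j+1$, so all peaks on a *line* of constant $l_j$ share one resonance. Repeated hops by $\pm\vec b_j$ connect the peaks of a *$j$-chain*. Since $|G|^2=m^2-mn+n^2$ is an integer, free evolution for a time $2\pi$ is the identity.

## 3. Driving scheme and theoretical result

### 3.1 Driving scheme

Fast shaking lets us replace $V_\theta$ by any element of the convex hull $\mathcal C$ of these potentials. This is the usual relaxation argument of control theory, and we need it with an error bound.

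Let $\psi(t)$ evolve from $\psi_0$ under a measurable potential $V_{\rm eff}(t)\in\mathcal C$ for a time $T$. Divide this time into intervals of length $h$. The average of $V_{\rm eff}$ over each interval lies in $\mathcal C$, so a piecewise constant $\theta(t)$ with at most seven values per interval has the same average. Then $F(t)=\int_0^t(V_\theta-V_{\rm eff})\,dt'$ is a combination of the $S_j$ and $S_j^\dagger$ with coefficients $O(h)$, and $F(0)=F(T)=0$. If $U$ is the propagator of Eq. (2), then

$$\frac{d}{dt}\,U(T,t)(1-iF)\psi=U(T,t)\Big(\big[|G|^2,F\big]+V_\theta F-FV_{\rm eff}\Big)\psi. \tag{4}$$

We have $[|G|^2,S_j]=S_j(l_j+1)$. Also $\|\,|G|\psi(t)\|\le\|\,|G|\psi_0\|+6vt$, because $\|[|G|,V_{\rm eff}]\|\le6v$. Integrating Eq. (4) gives

$$\|U(T,0)\psi_0-\psi(T)\|=O\big(h(1+T)^2\big). \tag{5}$$

The jumps of $\theta$ can be smoothed with an arbitrarily small further error.

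Averaging the phases $(\theta,0,-\theta)$ and $(\theta,\pi,-\theta-\pi)$ leaves only the $S_1$ term of Eq. (2). By symmetry and convexity, $\mathcal C$ therefore contains $uS_j+\bar uS_j^\dagger$ for every $j$ and every complex $u$ with $|u|\le v$. In particular it contains zero. This gives us three tools.

**Release.** We can ramp the effective potential linearly from $V_{\theta=0}$ to zero. The ground state of a Schrödinger operator on a torus is nondegenerate, so the gap stays open. By the adiabatic theorem [18], a ramp of duration $T_a$ takes $\psi_0$ to the peak $|0\rangle$ with error $O(1/T_a)$. Here and below, states are compared up to a global phase.

**Pulses.** A *$j$-pulse* $W_j[u]$ is the evolution under $|G|^2+u(t)S_j+\bar u(t)S_j^\dagger$ for a time $2\pi$. It is the time-ordered exponential of

$$H_I(t)=u(t)\,S_j\,e^{i(l_j+1)t}+\text{h.c.} \tag{6}$$

It preserves every $j$-chain, and its matrix elements depend only on $l_j$. We call $\int|u|\,dt$ its area, and we write $\hat u(l)=\int_0^{2\pi}u(t)e^{i(l+1)t}dt$.

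**Free gates.** The operator $e^{i\chi l_j}$ is a spatial translation. Commuting it through a pulse only changes the phase of $u$, and it acts trivially on $|0\rangle$. Such gates can therefore be inserted at no cost in a sequence that starts from $|0\rangle$.

We say that a unitary is *realized* in time $T$ with error $e$ if it lies within $e$, in operator norm, of a product of pulses and free gates of total duration $T$.

Finally, the transpose of $W_j[u]$ in the momentum basis is the pulse with envelope $\bar u(2\pi-t)$. For any sequence $U$ we have $\langle\Psi|U^{\mathsf T}|0\rangle=\langle0|U|\bar\Psi\rangle$. To prepare $\Psi$, it is thus enough to *erase* its complex conjugate, that is, to map $\bar\Psi$ to $|0\rangle$.

### 3.2 Theoretical result

**Theorem.** *Fix $v>0$ and $0<\delta\le1$. There are constants $C$ and $N_0$, depending only on $v$ and $\delta$, such that the following holds. Let $N\ge N_0$ be an integer, and let $\Psi=\sum_{|G|\le N}\Psi_G|G\rangle$ be any normalized state.*

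*(a) For all but a fraction $1/N$ of the choices of signs, the state $\sum_G\pm\Psi_G|G\rangle$ can be prepared from $\psi_0$ under Eq. (2) in time at most $CN^{1+\delta}$, with norm error at most $CN^{-\delta/9}$. In particular, every momentum distribution on $|G|\le N$ can be prepared in this time, with total variation error at most $CN^{-\delta/9}$.*

*(b) The state $\Psi$ itself can be prepared with the same error in time at most $CN^{3/2+\delta}$.*

*(c) Any driving signal that leaves a population of at least $\varepsilon$ in the region $|G|\ge\rho$ has duration*

$$T\ge\frac{\rho-C_0-\frac12\ln(1/\varepsilon)}{8v}, \tag{7}$$

*where $C_0$ depends only on $v$.*

Let $T_*(N,\varepsilon)$ be the least time within which every distribution on $|G|\le N$ can be prepared with total variation error $\varepsilon$. Parts (a) and (c) show that, for every depth and every fixed $0<\varepsilon<1$,

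$$\lim_{N\to\infty}\frac{\ln T_*(N,\varepsilon)}{\ln N}=1. \tag{8}$$

A fixed target can be prepared to any accuracy by taking $N$ large. The population difference of Ref. [4] can therefore be brought arbitrarily close to any value in $[-1,1]$. By part (b) and truncation, the same holds for any mixture of s- and p-orbitals, including a pure p-orbital.

For the proof we set

$$s=N^{-\delta/8},\qquad p=\lceil16/\delta\rceil+2,\qquad M=3p,\qquad K=M^p. \tag{9}$$

Only $s$ depends on $N$. The constants in $O(\cdot)$ depend only on $v$ and $\delta$, and operators are measured in operator norm. All pulse amplitudes below are $O(s)$, so they are smaller than $v$ for large $N$.

### 3.3 Echo mechanism

A long sequence needs gates that are selective far beyond first order. We obtain them from the following form of concatenated decoupling [16], which tolerates errors in the echo pulses as long as they are diagonal.

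**Lemma 1 (echo).** *Let $Q$ be an integer function of $G$ that changes by at most three under a hop by $\vec b_j$, and let $R=e^{2\pi iQ/M}$. Let $U_0$ be a product of $j$-pulses of total area $O(\sigma)$, with $\sigma$ small. Let $D_r=R^r+O(\sigma)$ be diagonal unitaries, and define*

$$U_{k+1}=\prod_{r=0}^{M-1}D_rU_kD_{-r}. \tag{10}$$

*Then $U_p$ is within $O(\sigma^p)$ of a unitary that connects only peaks on the same $j$-chain with the same $Q$. If also $D_r=R^r+O(e)$ and $U_0=Z+O(e)$, where the unitary $Z$ commutes with $Q$, then $U_p=Z^K+O(e)$.*

*Proof.* The average $\mathcal T X=M^{-1}\sum_{r=0}^{M-1}R^rXR^{-r}$ projects onto the operators commuting with $R$. For $k\le p$ we have $U_k=1+O(\sigma)$. Put $B_k=U_k-\mathcal TU_k=O(\sigma)$. Each factor in Eq. (10) equals

$$Y_r+R^rB_kR^{-r}+O(\sigma\|B_k\|),$$

where $Y_r=D_r(\mathcal TU_k)D_{-r}=1+O(\sigma)$ commutes with $R$. Multiplying the factors gives

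$$U_{k+1}=\prod_rY_r+M\,\mathcal TB_k+O(\sigma\|B_k\|). \tag{11}$$

Since $\mathcal TB_k=0$, we obtain $\|B_{k+1}\|=O(\sigma\|B_k\|)$, and hence $B_p=O(\sigma^{p+1})$.

Now expand the pulses in $U_p$ in their Dyson series. The terms with at least $p$ hops sum to $O(\sigma^p)$. The other terms change $Q$ by less than $M$, so $\mathcal T$ keeps only their part that conserves $Q$. Thus $U_p=Y+O(\sigma^p)$, where $Y$ has the stated block structure. The unitary $Y(Y^\dagger Y)^{-1/2}$ has the same structure and is equally close. The last claim follows by replacing $U_0$ with $Z$ and $D_r$ with $R^r$ in Eq. (10). ∎

We apply this lemma three times. For given $j$ and $l$, let $\Pi_l$ project onto the line $l_j=l$, and put

$$A=S_j\Pi_l,\qquad A_x=A+A^\dagger,\qquad A_y=i(A-A^\dagger),\qquad z_{j,l}=\Pi_l-\Pi_{l+2}.$$

Then $[A_x,A_y]=2iz_{j,l}$. By Eq. (6), a single weak tone gives

$$W_j\Big[\frac{a}{2\pi}e^{-i(l+1)t}\Big]=\exp\big[-i(aA+\bar aA^\dagger)\big]+O(|a|^2). \tag{12}$$

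**Lemma 2 (phase gate).** *For every $j,l,\chi$ there is a diagonal unitary, depending only on $l_j$, that equals $e^{i\chi z_{j,l}}+O(s^2)$ and is realized in time $O(s^{-6})$ with error $O(s^p)$.*

*Proof.* Put $\sigma=s^2$, and let $a=O(\sigma)$ be real. By Eq. (12), a string of $\lceil1/\sigma\rceil$ equal pulses gives any of the rotations $e^{\pm iaA_x}$, $e^{\pm iaA_y}$ with error $O(\sigma^3)$ and area $O(\sigma)$. Four strings give

$$U_0=e^{iaA_x}e^{iaA_y}e^{-iaA_x}e^{-iaA_y}+O(\sigma^3)=e^{-2ia^2z_{j,l}}+O(\sigma^3).$$

Apply Lemma 1 with $Q=l_j$ and the free gates $D_r=R^r$. Then $U_p$ is within $O(\sigma^p)$ of a diagonal unitary equal to $e^{-2iKa^2z_{j,l}}+O(\sigma^3)$. This unitary depends only on $l_j$, as all its ingredients do.

We may assume $-2\pi\le\chi\le0$. Repeat the sequence $\lceil\sigma^{-2}\rceil$ times, with $2Ka^2\lceil\sigma^{-2}\rceil=-\chi$. The resulting diagonal unitary is $e^{i\chi z_{j,l}}+O(\sigma)$. It is realized in time $O(\sigma^{-3})$ with error $O(\sigma^{p-2})=O(s^p)$. ∎

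**Lemma 3 (line gate).** *For every $j,l$ and $\tau\in[0,1]$ there is a unitary that is diagonal except on the pairs $(G,G+\vec b_j)$ with $l_j(G)=l$, where its transition probability is $\tau$. It is realized in time $O(s^{-7})$ with error $O(s^{p-1})$.*

*Proof.* Take $Q=l_j+z_{j,l}$. On a $j$-chain, only the stated pairs have equal $Q$. Lemma 2 and a free gate provide $D_r=R^r+O(s^2)$. Let $J=\lceil1/s\rceil$, and let $U_0$ be the pulse (12) with $0\le a\le\pi/(2JK)$. Lemma 1 gives

$$U_p^J=e^{-iJKaA_x}+O(s).$$

The transition probability of $U_p^J$ on the pairs is continuous in $a$ and runs from $0$ to $1-O(s)$. We choose $a$ so that it equals $1/2$.

By Lemma 1, $U_p^J$ is within $O(s^{p-1})$ of a unitary $Y$ with the required blocks. Changing the blocks by $O(s^{p-1})$, we may assume that $Y$ also has transition probability exactly $1/2$. In the Ramsey sequence $Ye^{i\chi l_j}Y$, two amplitudes of modulus $1/2$ interfere with an adjustable phase, so every $\tau$ is attained. The sequence contains $O(J)$ pulses and phase gates, which gives the stated time and error. ∎

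The third gate acts on a single line of constant $l_1$, with a separate angle for each of its peaks. Small angles must have small *relative* errors, since a reservoir peak takes part in many transfers.

**Lemma 4 (transfer gate).** *Fix an integer $\alpha$ and a number $1\le\Lambda\le2\sqrt{\ln N}$. Let $y_l$ be finitely many complex numbers with $\gamma_l=|y_l|\le\pi/2$ and*

$$\max_t\Big|\sum_ly_le^{-i(l+1)t}\Big|\le2\pi\Lambda. \tag{13}$$

*There is a unitary $\mathcal U$ that is diagonal except on the pairs $(G,G+\vec b_2)$ with $l_1(G)\in\{\alpha+1,\alpha+4\}$. For $l_1(G)=\alpha+1$ and $l_2(G)=l$, it satisfies*

$$\langle G+\vec b_2|\mathcal U|G\rangle=y_l\Big[\frac{\sin\gamma_l}{\gamma_l}+O(\Lambda s)\Big],\qquad\langle G+\vec b_2|\mathcal U|G+\vec b_2\rangle=\cos\gamma_l+O(\Lambda s). \tag{14}$$

*In particular, the block is diagonal when $y_l=0$. The gate is realized in time $O(\Lambda s^{-7})$ with error $O(\Lambda s^{p-1})$.*

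*Proof.* Take $Q=l_1-z_{1,\alpha+1}$. On a 2-chain, only the stated pairs have equal $Q$. Lemma 2 provides $D_r=R^r+O(s^2)$, depending only on $l_1$. We apply Lemma 1 to $U_0=W_2[u]$, with $\|u\|_\infty\le s$.

First we choose $u$ so that the transition amplitudes of $U_p$ are exactly the desired ones. Place the $K$ copies of $U_0$ on the time interval $[0,2\pi K]$, and extend $u$ periodically. For $l_1(G)=\alpha+1$ and $l_2(G)=l$, the Dyson term of order $k$ in $\langle G+\vec b_2|U_p|G\rangle$ is

$$\sum_{e}\int_{t_1<\dots<t_k}c_e(t)\prod_{i=1}^ku^{(e_i)}(t_i)\;\exp\Big[i(l+1)\sum_ie_it_i\Big]\,d^kt. \tag{15}$$

Here $e_i=\pm1$ with $\sum_ie_i=1$, and $u^{(+1)}=u$, $u^{(-1)}=\bar u$. The factor $c_e(t)$ has modulus one. It is independent of $u$, and it is independent of $l$ because the $D_r$ depend only on $l_1$.

Only odd $k$ occur. The two peaks have equal $Q$, so the term $k=1$ is $-i\kappa\hat u(l)$, with a constant $\kappa=K+O(s^2)$. For $k\ge3$, replace the variable $t_k$ by $\sum_ie_it_i$ modulo $2\pi$, which takes each value at most $K$ times. Eq. (15) then becomes $\hat g_k(l)$ for a function $g_k$, independent of $l$, with

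$$\|g_k\|_\infty\le\frac{2^kK(2\pi K)^{k-1}}{(k-1)!}\,\|u\|_\infty^k.$$

Each $g_k$ is a sum of multilinear expressions in $u$ and $\bar u$. On the ball $\|u\|_\infty\le s$, the sum $E[u]=\sum_{k\ge3}g_k$ therefore has norm $O(s^3)$ and Lipschitz constant $O(s^2)$.

Put $J=\lceil\Lambda/s\rceil$ and $f(t)=(2\pi J)^{-1}\sum_ly_le^{-i(l+1)t}$. By Eq. (13), $\|f\|_\infty\le s$. The map

$$u\mapsto\frac{i}{\kappa}\big(f-E[u]\big) \tag{16}$$

is then a contraction of the ball. At its fixed point, $\langle G+\vec b_2|U_p|G\rangle=y_l/J$ for all these peaks simultaneously.

Next we repeat this sequence $J$ times. By Lemma 1, $U_p$ is within $O(s^p)$ of a unitary $X$ with the required blocks. Its diagonal elements are $1+O(s^2)$, because the first-order Dyson terms are off-diagonal. Label the peaks $G$ and $G+\vec b_2$ by 1 and 2. After changing each block by $O(s^p)$, we may assume $X_{21}=y_l/J$ exactly.

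By unitarity, this block differs by $O(s^2)$ from a rotation through the angle $\gamma_l/J$. For $k\le J$, both diagonal elements of its $k$th power are therefore $\cos(k\gamma_l/J)+O(Js^2)$. The recursion $(X^{k+1})_{21}=X_{21}(X^k)_{11}+X_{22}(X^k)_{21}$ now gives

$$(X^J)_{21}=\frac{y_l}{J}\sum_{k=0}^{J-1}X_{22}^{J-1-k}(X^k)_{11}=y_l\Big[\frac{\sin\gamma_l}{\gamma_l}+O\big(Js^2+J^{-1}\big)\Big].$$

Thus $\mathcal U=X^J$ satisfies Eq. (14). It uses $O(J)$ pulses and phase gates, which gives the stated time and error. ∎

## 4. Theoretical demonstration

We now erase an arbitrary state on $|G|\le N$, using the ideal gates of Lemmas 3 and 4. Their realization errors are added at the end. We first discard all amplitudes whose population is below $N^{-3}$, at a cost of $O(N^{-1/2})$ in norm.

**Sweeping the pattern.** In this section, "line $\alpha$" means $l_1=\alpha$, and a *column* is a set of peaks with fixed $n$. By Eq. (3), two adjacent lines together contain exactly one peak of each column.

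We perform one step for each $\alpha=2N,2N-1,\dots,-2N$. Before step $\alpha$, the state consists of three parts:

- the remaining *pattern*, on lines $\le\alpha$, which has its original amplitudes up to phase factors;
- the *reservoir*, on lines $\alpha+1$ and $\alpha+2$;
- a *residue*, on lines $\ge\alpha+3$.

Initially the reservoir and the residue are zero.

Consider a peak $G$ on line $\alpha+1$ with reservoir amplitude $c$. Its neighbor $G+\vec b_2$ lies on line $\alpha$ and has a pattern amplitude $w$. If $w=0$, we set $y=0$. Otherwise we set

$$\tan\gamma=\frac{|w|}{|c|},\qquad y=-\gamma\,e^{i(\arg w-\arg c)}, \tag{17}$$

with $\gamma=\pi/2$ and $\arg c=0$ when $c=0$. In Eq. (14) the leading terms then cancel. Since $\gamma|c|\le|w|$, the amplitude left on line $\alpha$ is $O(\Lambda s)|w|$, and we count it as residue. By unitarity, the new reservoir amplitude $c'$ satisfies

$$|c'|^2\ge|c|^2+\tfrac12|w|^2. \tag{18}$$

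We divide the peaks of the line into groups, specified below, and apply one transfer gate for each group. Each gate has $y=0$ outside its group, and uses Eq. (17) with the amplitudes present at that moment. A gate changes only the phases in the other groups, so all the angles $\gamma$ are known at the start of the step. Its additional blocks, on lines $\alpha+3$ and $\alpha+4$, act only on the residue.

To finish the step, we exchange lines $\alpha$ and $\alpha+2$ by a line gate with $j=1$ and $\tau=1$. This restores the three-part form for step $\alpha-1$. Each reservoir amplitude stays in its own column. Each pattern amplitude is absorbed once, and its residue is created on a peak that holds no earlier residue. The final residue therefore has norm $O(\Lambda s)$.

**Size of the angles.** Follow the reservoir amplitude in one column. After its first nonzero transfer, Eq. (18) gives $|c|^2\ge N^{-3}/2$. Every later transfer multiplies $|c|^2$ by at least $1+\frac12\tan^2\gamma\ge e^{\gamma^2/4}$. Since $|c|^2\le1$, the sum of $\gamma^2$ in this column is $O(\ln N)$. There are $O(N)$ columns, so

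$$\sum_{\text{all transfers}}\gamma^2=O(N\ln N). \tag{19}$$

This bound holds for every target, although there may be of order $N^2$ transfers.

**Grouping for part (a).** On each line, we fill a group until its sum of $\gamma^2$ exceeds one, and then start a new group. Every group has $\sum\gamma^2\le4$. By Eq. (19), there are $O(N\ln N)$ groups in total.

It remains to check Eq. (13). Give the target amplitudes independent random signs. For a given gate, condition on the signs of all amplitudes absorbed before it. This fixes the earlier gates, the reservoir, the present group and its angles. The earlier gates have multiplied each remaining pattern amplitude by a phase, and this phase is now fixed too. The numbers $y_l$ in the group are therefore fixed numbers times independent random signs.

We use the argument of Ref. [17]. Hoeffding's inequality [19] states that $\Pr(|\sum_i\pm a_i|>x)\le2\exp[-x^2/(2\sum_ia_i^2)]$ for real $a_i$. At a fixed time, the real and imaginary parts of the sum in Eq. (13) thus each exceed $8\sqrt{\ln N}$ in modulus with probability at most $2N^{-8}$.

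All the indices satisfy $|l|=O(N)$, so the time derivative of this sum is $O(N^{3/2})$. It is then enough to check $N^2$ equally spaced times. Since $8\sqrt2<4\pi$, Eq. (13) holds with $\Lambda=2\sqrt{\ln N}$, except with probability at most $4N^{-6}$. Summing over the first gate at which it could fail, we find a total failure probability below $1/N$.

**Grouping for part (b).** Here the phases are prescribed, and we fill each group until its sum of $\gamma$ exceeds one. Eq. (13) then holds with $\Lambda=1$ by the triangle inequality. By Eq. (19) and the Cauchy–Schwarz inequality, the number of groups is at most

$$O(N)+\sum\gamma=O\big(N^{3/2}\sqrt{\ln N}\big).$$

**Collecting the reservoir.** After the sweep we drop the residue, at a cost of $O(\Lambda s)$ in norm. The reservoir occupies a zigzag of peaks $G_n$ on two adjacent lines, with $|n|\le2N+1$. Each difference $G_{n+1}-G_n$ is either $\vec b_2$ or $-\vec b_3$.

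Along this zigzag, $l_2$ strictly increases and $l_3$ strictly decreases. The line gate that couples $G_n$ to $G_{n+1}$ therefore changes only the phases of the other zigzag peaks. We set the relative phase of these two peaks with a free gate, and choose $\tau$ so that their whole amplitude goes to $G_{n+1}$. After $O(N)$ such gates, a single peak remains. Another $O(N)$ line gates with $\tau=1$ move it to the origin.

**Total time and error.** For large $N$ there are fewer than $N^2$ gates. Since $s^{p-2}\le N^{-2}$, their realization errors sum to $O(N^2\Lambda s^{p-1})=O(\Lambda s)$. Each gate takes a time $O(\Lambda s^{-7})$. The total duration is therefore

$$O\big(N^{1+7\delta/8}\ln^{3/2}N\big)\ \text{ in part (a)},\qquad O\big(N^{3/2+7\delta/8}\ln^{1/2}N\big)\ \text{ in part (b)}.$$

To prepare the target, we release $\psi_0$ in a time $1/s$ and then apply the transpose of the sequence that erases the complex conjugate of the target. We implement the whole signal by shaking, with $h\le N^{-7}$ in Eq. (5). The total error is

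$$O\big(\Lambda s+N^{-1/2}\big)=O\big(N^{-\delta/9}\big).$$

The signs do not affect the populations, and the total variation distance between two momentum distributions is at most the norm distance between the states. This proves (a) and (b).

**Lower bound.** Part (c) is a light-cone estimate of the Lieb–Robinson type [20]. Let $E_0$ be the ground-state energy, and let $\mu(\rho)$ be the largest modulus of an amplitude of $\psi_0$ in $|G|\ge\rho$. For large $\rho$, the eigenvalue equation gives

$$\mu(\rho)\le\frac{6v}{\rho^2-E_0}\,\mu(\rho-1).$$

These amplitudes thus decay faster than any exponential, and $C_0=\ln\|e^{|G|}\psi_0\|$ is finite.

Put $\omega=\min(|G|,L)$. The anti-Hermitian part of $e^{\omega}He^{-\omega}$ has at most six nonzero elements in each row and column, each of modulus at most $v\sinh1$. Its norm is therefore less than $8v$, and $\|e^\omega\psi(T)\|\le e^{8vT}\|e^\omega\psi_0\|$. Letting $L\to\infty$ gives

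$$\sqrt\varepsilon\,e^{\rho}\le\|e^{|G|}\psi(T)\|\le e^{C_0+8vT}.$$

This is Eq. (7), and the theorem is proved. ∎

## 5. Discussion

The theorem fixes the scaling of the preparation time in an ideal lattice. We now consider which of its assumptions matter.

**Effect of the driving direction.** If only the phase of beam 1 is modulated, as in Ref. [4], the phases have the form $(\theta,0,-\theta)$. The reflection exchanging $\vec k_2$ and $\vec k_3$ then commutes with $H$ at all times and leaves $\psi_0$ invariant. Every resulting distribution is mirror symmetric, whatever the signal. A second modulated beam is therefore necessary for arbitrary patterns.

**Effect of the geometry.** Reversing the sign of $V_0$ gives a honeycomb lattice. The same pulses are available, so the theorem holds there with $v$ replaced by $|v|$. It fails for a separable square lattice, where the state remains a product of two one-dimensional states under any shaking.

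**Effect of frequency.** The pulses address Bragg frequencies up to order $N$. This growing bandwidth is why a time of order $\sqrt D$ is compatible with the time–bandwidth bound of Lloyd and Montangero [21]. The averaging in Sec. 3.1 uses much faster switching. Its rate is polynomial in $N$, but we have not optimized it, and the theorem does not cover an actuator of fixed bandwidth.

**Stability and practical limits.** A nonzero quasi-momentum $q$ is equivalent to a slow drift of the lattice. It changes the potential by at most $12v|q|t$, and hence the final state by at most $6v|q|T^2$, apart from the drift itself and the change in the initial state. Interactions and the trap are not treated. The constants also grow rapidly as $\delta\to0$, so numerical optimization [7,8] remains the practical choice for a few peaks.

Two questions remain open. We do not know whether the factor $N^{o(1)}$ can be removed. For states with the least favorable relative phases, we have only shown that the exponent lies between $1$ and $3/2$.

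## 6. Conclusion

In summary, we extended the control of the population asymmetry in a shaken triangular lattice to the control of the whole momentum distribution. At any fixed depth, modulating two beam phases prepares every distribution within radius $N$ in time $N^{1+o(1)}$, and no driving signal achieves a smaller exponent. States with typical phases take the same time. Up to a factor $N^{o(1)}$, preparing an arbitrary pattern of order $N^2$ Bragg peaks takes no longer than moving the atoms to its edge.

## References

1. A. Eckardt, Rev. Mod. Phys. **89**, 011004 (2017).
2. J. Struck et al., Science **333**, 996 (2011).
3. G. Jotzu et al., Nature **515**, 237 (2014).
4. X. Guo, W. Zhang, Z. Li, H. Shui, X. Chen, and X. Zhou, "Asymmetric population of momentum distribution by quasi-periodically driving a triangular optical lattice," arXiv preprint (February 2019).
5. S. Pötting, M. Cramer, and P. Meystre, "Momentum state engineering and control in Bose-Einstein condensates," arXiv:cond-mat/0106454 (2001).
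6. C. A. Weidner and D. Z. Anderson, Phys. Rev. Lett. **120**, 263201 (2018).
7. N. Dupont et al., PRX Quantum **2**, 040303 (2021).
8. E. Dionis, B. Peaudecerf, S. Guérin, D. Guéry-Odelin, and D. Sugny, "Optimal control of a Bose-Einstein condensate in an optical lattice: The non-linear and two-dimensional cases," arXiv:2412.05170 (2024).
9. B. Gadway, Phys. Rev. A **92**, 043606 (2015).
10. D. Ronco et al., "Floquet engineering of tight-binding Hamiltonians in momentum space lattices," arXiv:2604.24722 (2026).
11. S. Agrawal, S. N. M. Paladugu, and B. Gadway, "Two dimensional momentum state lattices," arXiv:2305.17987 (2023).
12. U. Boscain, M. Caponigro, T. Chambrion, and M. Sigalotti, Commun. Math. Phys. **311**, 423 (2012).
13. K. Beauchard and E. Pozzoli, "Small-time approximate controllability of bilinear Schrödinger equations and diffeomorphisms," arXiv preprint (2024).
14. C. K. Law and J. H. Eberly, Phys. Rev. Lett. **76**, 1055 (1996).
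15. B. Kneer and C. K. Law, Phys. Rev. A **57**, 2096 (1998).
16. K. Khodjasteh and D. A. Lidar, Phys. Rev. Lett. **95**, 180501 (2005).
17. R. Salem and A. Zygmund, Acta Math. **91**, 245 (1954).
18. T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
19. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
20. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
21. S. Lloyd and S. Montangero, Phys. Rev. Lett. **113**, 010502 (2014).
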